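\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newenvironment{Pf}{\medskip \noindent {\bf Proof: }}{$\diamondsuit$ \medskip}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lief}{\mathfrak{f}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\liex}{\mathfrak{x}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}

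\begin{document}

\title{Smooth counterexamples to the centralizer and representation theorems for Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Nomizu proved in 1960 that a local Killing field on a simply connected, real-analytic Riemannian manifold extends to the whole manifold \cite{nomizu}. The same is true for other rigid geometric structures \cite{amores}, and this is the link between automorphisms and fundamental groups in Gromov's theory \cite{gromov,dag}. Recurrence produces local Killing fields commuting with a group of automorphisms, analyticity extends them to the universal cover, and their monodromy is a large representation of the fundamental group.

Gromov's centralizer and representation theorems have been reworked and extended by Zimmer \cite{zimmer}, Nevo and Zimmer \cite{nz}, An \cite{an}, and others. We use the form given by Melnick \cite[5.4, 5.9]{melnick}, in which the group need not be simple and the measure need not be a volume. A Lie group $S$ is \emph{discompact} if the Zariski closure of $\Ad S$ has no nontrivial compact algebraic quotient. Noncompact simple groups and split solvable groups are examples. Let $M$ be a compact $C^\omega$ Cartan geometry of algebraic type, for instance a closed manifold with an analytic affine connection or pseudo-Riemannian metric. Let $S$ be a discompact group of automorphisms preserving a probability measure $\mu$, and suppose that $\mu$-almost every stabilizer is discrete. Then:
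\begin{itemize}
\item[(C)] over $\mu$-almost every point, each vector tangent to the $S$-orbit is the value of a global Killing field of the universal cover that commutes with $S$;
\item[(R)] $\pi_1(M)$ has a linear representation whose Zariski closure contains a subgroup mapping onto a finite-index subgroup of the Zariski closure of $\Ad S$.
\end{itemize}

The Frobenius and open-dense theorems have $C^\infty$ versions \cite[6.3, 6.4]{melnick}, so one may ask whether analyticity is needed for (C) and (R). This article shows that it is, already for metrics and connections. We construct three families of $C^\infty$ examples on \emph{closed, simply connected} manifolds.
\begin{enumerate}
\item Every simply connected solvable Lie group acts locally freely by isometries of a pseudo-Riemannian metric on such a manifold (theorem \ref{thm.solvable}).
\item The group $\SL_n(\CC)$, and so every linear Lie group, acts locally freely on such a manifold preserving a torsion-free connection (theorem \ref{thm.locfree}).
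\item For every cocompact lattice $\Lambda$ of $\SL_n(\CC)$, there is a connection-preserving action of $\SL_n(\CC)$ on such a manifold having $\SL_n(\CC)/\Lambda$ as an orbit (theorem \ref{thm.orbit}).
\end{enumerate}
By the first, (C) and (R) fail for smooth metrics, with $\mu$ the volume. By the third, they fail for every noncompact simple linear group, whatever its real rank (corollary \ref{cor.failure}). The measure in the third family is singular. The case in which the group is simple \emph{and} $\mu$ is a volume is not decided here; see question \ref{question}.

The closest earlier examples known to us are D'Ambra's closed, simply connected pseudo-Riemannian manifolds with noncompact isometry group \cite{dambra}. They are analytic, and their noncompactness comes from an abelian group of shears along tori. In the positive direction, Frances removed analyticity from D'Ambra's compactness theorem for Lorentzian $3$-manifolds \cite{frances}. Our metrics have large index and say nothing about the Lorentzian case.

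The idea behind the first family is the following. The identity of a triangular group can be deformed, through endomorphisms, to the trivial map. Thus the action on one factor of a product can be switched off along an interval, and the fundamental group of that factor can then be killed by surgery. In general, switching off an action destroys every invariant connection. We show that an invariant metric survives if another factor carries a suitable shear along the same interval (proposition \ref{prop.deform}). The factors then take turns in these two roles.

Several ingredients are borrowed. Varying a homomorphism along a collar is a device of Benveniste \cite{benveniste} and Fisher \cite{fisher}, who used it to construct exotic actions of lattices and simple groups. The metric of proposition \ref{prop.deform} is the Kaluza--Klein metric of an associated bundle. Induction from a cocompact solvable subgroup follows the pattern of the examples of Stuck \cite{stuck} and of Nevo and Zimmer \cite{nz}.

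All manifolds, actions, metrics and connections below are $C^\infty$, and \emph{metric} means pseudo-Riemannian metric. Modules are real and finite-dimensional. A module is \emph{unimodular} if the group acts with determinant $1$, and \emph{orthogonal} if it has an invariant nondegenerate symmetric bilinear form. For any module $E$, the duality pairing makes $E \oplus E^*$ orthogonal.

\begin{definition}
Let $E$ be an $S$-module. An $S$-manifold $X$ has \emph{tangent module} $E$ if it is equipped with an $E$-valued $1$-form $\omega$, bijective on each tangent space, such that $s^*\omega = s \cdot \omega$ for all $s \in S$.
\end{definition}

For example, let $\Lambda$ be a discrete subgroup of a Lie group $H$, and let $S$ act on $H/\Lambda$ through a homomorphism $S \rightarrow H$. The right-invariant Maurer--Cartan form gives $H/\Lambda$ the tangent module $\lieh$, with the adjoint action.

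We will use one fact from surgery theory \cite[5.5]{km}: a compact, connected, stably parallelizable manifold of dimension at least $4$ can be made simply connected by surgeries in its interior, and it can be kept stably parallelizable.

\section{Deformation of isometric actions}
\label{section.deform}

Fix $n \geq 2$. Let $U$ be the group of upper triangular unipotent complex $n \times n$ matrices. Let $\liea$ be the additive group of traceless diagonal matrices, either with real entries or with complex entries. Sections \ref{section.deform}--\ref{section.solvable} apply to both choices. Set
$$ S = U \rtimes \liea, \qquad (u,a)(u',a') = (u e^a u' e^{-a}, a + a'). $$
For real $\liea$, this is the solvable factor in the Iwasawa decomposition $\SL_n(\CC) = \SU(n) \cdot S$. For complex $\liea$, it is the universal cover of the Borel subgroup.

Let $\OO_U$ be the space of functions on $S$ that are real polynomials of degree less than $n$ in the real and imaginary parts of the entries of $u$. Let $\liea^*$ be the real-linear functions of $a$, and put
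$$ \OO = \OO_U \oplus \liea^*. $$
This space is finite-dimensional, contains the constants, and is preserved by the left translations $L_s$, which act affinely on $u$ and on $a$.

The \emph{variation} of a smooth family $\delta_t$ of endomorphisms of $S$ is
$$ c_t : S \rightarrow \lies, \qquad c_t(s) = \left( \frac{\partial}{\partial t} \delta_t(s) \right) \delta_t(s)^{-1}. $$
It satisfies
\begin{equation}
\label{eqn.cocycle}
c_t(ss') = c_t(s) + \Ad(\delta_t(s)) \, c_t(s').
\end{equation}
Call the family \emph{admissible} if $c_t \in \OO \otimes \lies$ for every $t$.

\begin{lemma}
\label{lemma.family}
There is an admissible family $\delta_t$ that is the identity for $t \leq 1/5$ and the trivial endomorphism for $t \geq 4/5$.
\end{lemma}

\begin{Pf}
For $\lambda \in \RR$, let $u_\lambda$ be obtained from $u$ by multiplying the $(i,j)$ entry by $\lambda^{j-i}$, for $i<j$. Then $(u,a) \mapsto (u_\lambda,a)$ is an endomorphism of $S$. Its variation is $(\partial_\lambda u_\lambda) u_\lambda^{-1}$, whose $(i,j)$ entry is a polynomial of degree at most $j-i$ in the entries of $u$. The map $(u,a) \mapsto (1,\kappa a)$ is also an endomorphism, with variation $a$. The first family at $\lambda = 0$ equals the second at $\kappa = 1$.

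Let $\lambda$ pass smoothly from $1$ to $0$ inside $(1/5,2/5)$, and then let $\kappa$ pass from $1$ to $0$ inside $(3/5,4/5)$.
\end{Pf}

\begin{definition}
Let $b$ be an invariant function on an $S$-manifold $X$. A \emph{shear} along $b$ is a linear map $\eta : \OO \rightarrow \Omega^1(X)$ such that
$$ \eta(1) = db \qquad \mbox{and} \qquad s^*\eta(f) = \eta(f \circ L_s) $$
for all $s \in S$ and $f \in \OO$.
\end{definition}

\begin{proposition}
\label{prop.deform}
Let $S$ act isometrically on $(X,g_X)$ and $(Z,g_Z)$. Suppose that $X$ has a shear along $b$, and let $\delta_t$ be an admissible family. Then the action
$$ s \cdot (x,z) = (sx, \delta_{b(x)}(s) z) $$
preserves a metric on $X \times Z$. This metric equals $g_X \oplus g_Z$ over every open interval of values of $b$ on which the family is constant.
\end{proposition}

\begin{Pf}
Extend $\eta$ to $\OO \otimes \lies$, and define a smooth $\lies$-valued $1$-form on $X$ by $\beta_x = \eta(c_{b(x)})_x$. Since $b$ is invariant, (\ref{eqn.cocycle}) gives
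\begin{equation}
\label{eqn.beta}
s^* \beta = c_b(s) \, db + \Ad(\delta_b(s)) \, \beta.
\end{equation}
For $\xi \in \lies$, denote by $\xi_Z$ the vector field it generates on $Z$. Define the \emph{vertical part} of $(v,w) \in T_xX \oplus T_zZ$ to be $w - \beta(v)_Z$.

Write $\sigma = \delta_{b(x)}(s)$. The differential of $s$ sends $(v,w)$ to
$$ \big( s_* v, \ \sigma_* w + db(v) \, c_b(s)_Z \big). $$
By (\ref{eqn.beta}), the vertical part of this vector is
$$ \sigma_* w - (\Ad(\sigma) \beta(v))_Z = \sigma_* (w - \beta(v)_Z). $$
Because $\sigma$ is an isometry of $Z$, the quadratic form
$$ (v,w) \mapsto g_X(v,v) + g_Z(w - \beta(v)_Z, w - \beta(v)_Z) $$
is invariant. It is nondegenerate, and it is the product metric wherever $c_b = 0$.
\end{Pf}

\section{Homogeneous building blocks}

Two kinds of homogeneous spaces will be needed. The first carries a shear. The second supplies the dual modules required for a metric.

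\begin{proposition}
\label{prop.block}
There are a closed, connected, parallelized manifold $F$ and an $S$-action on $X = \RR \times F$ preserving the first coordinate $b$, with the following properties.
\begin{enumerate}
\item $X$ has a tangent module $\liex$, on which $db$ is a constant functional. Both $\liex$ and $\lief = \ker db$ are unimodular.
\item In the product framing of $\RR \times F$, the coefficients of $\omega : TX \rightarrow \liex$ depend only on $b$.
\item $X$ has a shear along $b$.
\item There is an $\lies$-valued $1$-form $\alpha$ on $X$ with $s^* \alpha = \Ad(s) \alpha$ and $\alpha(\xi_X) = \xi$ for all $s \in S$ and $\xi \in \lies$.
\item $F$ is the product of a circle and a parallelizable manifold.
\end{enumerate}
\end{proposition}

\begin{Pf}
Let
$$ H_0 = \{ ((u,a),(u',-a)) \ : \ u,u' \in U, \ a \in \liea \} < S \times S, $$
and embed $S$ in $H_0$ by $(u,a) \mapsto ((u,a),(1,-a))$.

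Let $\sigma$ be the automorphism of $\QQ(\sqrt{2},i)$ that fixes $i$ and changes the sign of $\sqrt{2}$. It inverts the unit $\epsilon = 3 + 2\sqrt{2}$. Let $\Gamma < S$ consist of the $(u,a)$ for which the entries of $u$ lie in $\ZZ[\sqrt{2},i]$ and the diagonal entries of $e^a$ are powers of $\epsilon$. For $\gamma = (u,a) \in \Gamma$, put $\gamma' = (\sigma(u),-a)$. The map $\gamma \mapsto (\gamma,\gamma')$ is a homomorphism into $H_0$. Its image $\Lambda_0$ is a cocompact lattice, because $(1,\sigma)$ embeds $\ZZ[\sqrt{2},i]$ as a lattice in $\CC^2$, and the elements $a$ that occur form a lattice in $\liea$.

Let $S$ act on $\OO^*$ by $(s \cdot w)(f) = w(f \circ L_s)$. The annihilator of the constants is a submodule
$$ V = V_U \oplus \liea, \qquad V_U = (\OO_U/\RR)^*, $$
with trivial action on $\liea$. Let $H_0$ act on $\OO^*$ through its first projection to $S$, and on a second copy $V_U'$ of $V_U$ through its second projection. Define
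$$ \widehat{H} = H_0 \ltimes (\OO^* \oplus V_U'), \qquad H = H_0 \ltimes (V \oplus V_U'). $$
Evaluation of the $\OO^*$-component on the function $1$ is a homomorphism $b : \widehat{H} \rightarrow \RR$ with kernel $H$.

Take the basis of $V_U$ dual to the nonconstant monomials. In this basis $\gamma \in \Gamma$ acts by a matrix over $\ZZ[\sqrt{2}]$, and $\gamma'$ acts by the conjugate matrix. Therefore $\Lambda_0$ preserves the lattice in $V_U \oplus V_U'$ of pairs $(v,\sigma(v))$, where $v$ has coordinates in $\ZZ[\sqrt{2}]$. These two lattices, together with any lattice in the summand $\liea$ of $V$, generate a cocompact lattice $\Lambda < H$. Set
$$ X = \widehat{H}/\Lambda, \qquad F = H/\Lambda. $$
The summand $\liea$ is a direct factor of $H$, which gives (5).

The right-invariant Maurer--Cartan form $\omega$ takes values in the direct sum of $S$-modules
$$ \liex = \lieh_0 \oplus \OO^* \oplus V_U', $$
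and $\lief = \lieh$. A group with a lattice is unimodular, and $\liex/\lief$ is trivial, so (1) holds.

Choose $w_0 \in \OO^*$ with $w_0(1) = 1$, and identify $\RR \times F$ with $X$ by $(b,h\Lambda) \mapsto \exp(bw_0) h \Lambda$. Then $\omega = w_0 \, db + \Ad(\exp bw_0) \, \omega_F$, where $\omega_F$ is the right-invariant framing of $F$. This proves (2).

For (3), let $\eta(f)$ be the $\OO^*$-component of $\omega$, evaluated on $f$. For (4), compose the $\lieh_0$-component of $\omega$ with the first projection $\lieh_0 \rightarrow \lies$.
\end{Pf}

\begin{lemma}
\label{lemma.dual}
For each $m \geq 2$ there is a closed, connected, parallelized manifold $D$ with the following property. For every unimodular $S$-module $E$ of dimension at most $m$, there is an $S$-action on $D$ whose tangent module, for the given framing, is the direct sum of $E$ and an orthogonal module.
\end{lemma}

\begin{Pf}
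There is a central division algebra of degree $m$ over $\QQ$ that splits over $\RR$. An order in it is a lattice in $\Mat_m(\RR)$, and the elements of reduced norm one in that order form a cocompact lattice in $\SL_m(\RR)$ (see \cite[Chapter 6]{morris}). Thus the group
$$ L_m = \SL_m(\RR) \ltimes \Mat_m(\RR), $$
where the action is left multiplication, has a cocompact lattice $\Lambda_m$. A homomorphism $S \rightarrow \SL_m(\RR)$ gives an action on $L_m/\Lambda_m$ whose tangent module is $\mathfrak{sl}_m$ plus $m$ copies of $\RR^m$.

Set $D = L_{m+1}/\Lambda_{m+1} \times L_m/\Lambda_m$. Let $S$ act on the first factor through $E$ and on the second through $E^*$, adding trivial summands to reach dimensions $m+1$ and $m$. The tangent module is
$$ E \oplus (E \oplus E^*)^{m} \oplus \mathfrak{sl}_{m+1} \oplus \mathfrak{sl}_m $$
plus a trivial module. Every summand after the first is orthogonal.
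\end{Pf}

We write $D(E)$ for the manifold $D$ with this action. Fix once and for all an invariant nondegenerate symmetric form on the orthogonal complement to $E$ given by the lemma.

\section{Isometric actions of solvable groups}
\label{section.solvable}

Take $D$ as in lemma \ref{lemma.dual}, with $m = 3 \dim \liex$. Set
$$ Y = F \times D, \qquad d = \dim Y, \qquad r = d+1, \qquad k = 2r+1. $$
The manifold $Y$ and its powers carry product framings.

Pairing $\liex$ with $\liex^*$ gives an invariant metric $g_0$ on
$$ X_0 = X \times D(\liex^*) = \RR \times Y. $$
The shear along $b$ and the form $\alpha$ pull back to $X_0$.

Our manifold will be assembled from $k+1$ pieces, joined by necks diffeomorphic to the product of an interval and $Y^{k+1}$. Each piece kills the fundamental group of one factor. In each neck, the interval and one factor form a part of $X_0$, and the shear on $X_0$ is used to change the action on the other $k$ factors.

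\subsection{The pieces}

A \emph{standard structure of signature $(p,q)$} on $Y^k$ consists of an $S$-action and an invariant metric of signature $(p,q)$ that is homotopic to a metric with constant coefficients in the product framing. The homotopy is through metrics, which are not required to be invariant.

\begin{proposition}
\label{prop.piece}
There are integers $p,q$ for which the following holds. Let $W$ be a compact, connected, stably parallelizable $r$-manifold whose boundary is one or two copies of $Y$. At each boundary component, choose an index $l \in \{1, \ldots, k\}$ and a small collar $Y \times J$, where $J$ is $(-1,0]$ or $[3,4)$. Then $W \times Y^k$ has an $S$-action, trivial on the $W$-coordinate, and an invariant metric, such that
\begin{enumerate}
\item there is an equivariant map $W \times Y^k \rightarrow X$;
\item over each collar, the structure is the product of the part of $(X_0,g_0)$ where $b \in J$ with a standard structure of signature $(p,q)$.
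\end{enumerate}
In (2), the part of $X_0$ is formed by $J$ and the $l$th factor of $Y^k$. The standard structure is on the product of the boundary copy of $Y$ with the remaining $k-1$ factors.
\end{proposition}

\begin{Pf}
Denote by $t$ the coordinate on $J$, and by $e_1, \ldots, e_k$ the standard basis of $\RR^k$. Since $k > 2r$, Whitney's theorem gives an immersion
$$ j = (j_1, \ldots, j_k) : W \rightarrow \RR^k $$
such that, on a collar with index $l$, we have $j_l = t$ and the other components are independent of $t$. Let $\nu$ be its Euclidean normal bundle. Consider the fiber product
$$ P = \{ (w,x_1, \ldots, x_k) \in W \times X^k \ : \ b(x_i) = j_i(w) \ \mbox{for all} \ i \} \cong W \times F^k, $$
on which $S$ acts through $X^k$.

Because $j$ is an immersion, the framing of $X^k$ identifies the tangent space of $P$, at any point over $w$, with the preimage of $dj(T_wW)$ under
$$ db \otimes 1 : \liex \otimes \RR^k \rightarrow \RR^k. $$
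Splitting $\RR^k = dj(T_wW) \oplus \nu_w$ gives an equivariant isomorphism
\begin{equation}
\label{eqn.tangent}
TP \cong (\liex \otimes TW) \oplus (\lief \otimes \nu).
\end{equation}
Here $TW$ and $\nu$ are pulled back from $W$, and $S$ acts on the right side only through $\liex$ and $\lief$.

Choose a set $I \subset \{1, \ldots, k\}$ of $r$ indices that contains the indices of the collars, and choose $i_0 \notin I$. Let the $i$th factor of $D^k$ be
$$ D(\liex^*) \ \mbox{ if } i \in I, \qquad D(\lief^* \oplus \liex \oplus \liex^*) \ \mbox{ if } i = i_0, \qquad D(\lief^*) \ \mbox{ otherwise}. $$
This defines an action on $P \times D^k = W \times Y^k$, and the projection to $x_1$ is the map in (1). By (\ref{eqn.tangent}), the tangent bundle is
\begin{equation}
\label{eqn.total}
\big( \liex \otimes (TW \oplus \RR) \big) \oplus \big( \liex^* \otimes (\RR^I \oplus \RR) \big) \oplus \big( \lief \otimes \nu \big) \oplus \big( \lief^* \otimes \RR^{k-r} \big) \oplus E_0.
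\end{equation}
The two summands $\RR$ come from the factor $i_0$. The module $E_0$ is the sum of the $k$ orthogonal modules from lemma \ref{lemma.dual}, with their chosen forms.

The bundles $TW \oplus \RR$ and $\nu$ are stably trivial, and their ranks exceed $\dim W$. Hence there are trivializations
$$ \tau : TW \oplus \RR \rightarrow \RR^I \oplus \RR, \qquad \tau' : \nu \rightarrow \RR^{k-r}. $$
On a boundary component with index $l$, the map $\tau(\partial_t) : Y \rightarrow \RR^{r+1} \setminus \{0\}$ is null-homotopic, because $d < r$. Lifting a homotopy to $\GL_{r+1}(\RR)$, we may assume that $\tau(\partial_t) = e_l$ there. After a further linear homotopy, $\tau(TY \oplus \RR) = e_l^\perp$. By homotopy extension, we may arrange that these conditions hold on the collars, and that $\tau$ and $\tau'$ are independent of $t$ there.

Now pair the first two summands of (\ref{eqn.total}) by duality, using $\tau$ and the standard inner product on $\RR^I \oplus \RR$. Pair the next two in the same way, using $\tau'$. Together with the form on $E_0$, this defines an invariant metric.

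It remains to check (2). Over a collar, $dj(TW) = \RR e_l \oplus dj(TY)$, and both $dj(TY)$ and $\nu$ lie in $e_l^\perp$. Thus $P$ is there the product of the $l$th copy of $X$, restricted to $b \in J$, with an $S$-manifold that does not depend on $t$. The tangent space $\liex \otimes \partial_t$ of this copy of $X$ is paired exactly with the summand $\liex^*$ from the $l$th copy of $D$. The action and the metric therefore split as the product of $(X_0,g_0)$ with an isometric action on $Z = Y^k$.

By proposition \ref{prop.block} (2), the coefficients of the metric of $Z$ in the product framing depend only on the point in the boundary copy of $Y$. They define a family of forms on the trivial bundle $Y \times \RR^{kd}$. By means of $\tau$ and $\tau'$, this bundle is isometric to the trivial bundle whose fiber is
$$ (\liex \oplus \liex^*)^{r} \oplus (\lief \oplus \lief^*)^{k-r} \oplus E_0', $$
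where $E_0'$ is $E_0$ with its $l$th summand omitted. The signature $(p,q)$ of this fiber is independent of $W$ and of all the choices, and $q \geq k - r > d$.

The space of forms of signature $(p,q)$ on $\RR^{kd}$ retracts to the Grassmannian $\operatorname{Gr}_p(\RR^{p+q})$. The natural map from this Grassmannian to $B\!\operatorname{O}(p)$ is $q$-connected. So, as $d < q$, a family of forms over $Y$ is determined up to homotopy by the isomorphism class of a maximal positive subbundle. For our family that subbundle is trivial. Hence the family is homotopic to a constant one, and the structure on $Z$ is standard.
\end{Pf}

\subsection{The necks}

\begin{proposition}
\label{prop.neck}
Let $Z^-$ and $Z^+$ be standard structures of signature $(p,q)$ on $Y^k$. Then $X_0 \times Y^k$ has an $S$-action covering the action on $X_0$, and an invariant metric, which agree with the product $X_0 \times Z^-$ where $b < 1/5$, and with the product $X_0 \times Z^+$ where $b > 14/5$.
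\end{proposition}

\begin{Pf}
Let $\delta_t$ be as in lemma \ref{lemma.family}. Where $b \leq 1$, apply proposition \ref{prop.deform} to $Z^-$ and the family $\delta_t$. Where $b \geq 2$, apply it to $Z^+$ and the family $\delta_{3-t}$. Near $b = 1$ and $b=2$, the resulting actions are trivial on $Y^k$, and the metrics are the products of $g_0$ with those of $Z^-$ and $Z^+$, respectively.

The space of constant forms of signature $(p,q)$ is connected. Hence there is a smooth path $h_t$, for $1 \leq t \leq 2$, of metrics on $Y^k$ from that of $Z^-$ to that of $Z^+$, constant near its endpoints. Where $1 \leq b \leq 2$, let $S$ act on $X_0$ only, and use the metric $g_0 \oplus h_b$. It is invariant because $b$ is.
\end{Pf}

\subsection{Simply connected examples}

\begin{theorem}
\label{thm.solvable}
Every connected, simply connected solvable Lie group acts locally freely and isometrically on a closed, simply connected $C^\infty$ pseudo-Riemannian manifold $N$.

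For the groups $S$ of section \ref{section.deform}, the manifold $N$ moreover carries an $\lies$-valued $1$-form $\alpha$ with $s^*\alpha = \Ad(s) \alpha$ and $\alpha(\xi_N) = \xi$ for all $s \in S$ and $\xi \in \lies$.
\end{theorem}

\begin{Pf}
By the theorems of Ado and Lie, every solvable Lie algebra embeds in the traceless upper triangular complex matrices of some size $n$. The corresponding simply connected group then maps to $S$, for complex $\liea$, with discrete kernel. So it suffices to treat $S$.

By proposition \ref{prop.block} (5), $Y$ bounds the product of a disk with a parallelizable manifold. Surgery on this product, and on $Y \times [0,1]$, gives compact, simply connected, stably parallelizable manifolds $W$ and $W'$ with
$$ \partial W = Y, \qquad \partial W' = Y \sqcup Y. $$
Let $Y_0, \ldots, Y_k$ be copies of $Y$. For $0 \leq i \leq k$, put
$$ N_i = Y_0 \times \cdots \times Y_{i-1} \times W_i \times Y_{i+1} \times \cdots \times Y_k, $$
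where $W_0 = W_k = W$ and the other $W_i$ equal $W'$. Every boundary component of $N_i$ is thus identified with $Y_0 \times \cdots \times Y_k$. Call the boundary of $N_0$ a right end, the boundary of $N_k$ a left end, and give each other $N_i$ one end of each kind.

For each $i < k$, choose an index $l_i \in \{0, \ldots, k\} \setminus \{ i, i+1 \}$. Apply proposition \ref{prop.piece} to every piece. At the right end of $N_i$, use the factor $Y_{l_i}$ and $J = (-1,0]$. At the left end of $N_{i+1}$, use the same factor and $J = [3,4)$. Near these two ends, the pieces are products of parts of $X_0$ with standard structures of the same signature on $\prod_{l \neq l_i} Y_l$. Join them by the part $0 \leq b \leq 3$ of the manifold of proposition \ref{prop.neck}. The result is a closed, connected pseudo-Riemannian manifold $N$ with an isometric $S$-action.

The interiors of the pieces and the enlarged necks $\{-1 < b < 4\}$ form an invariant open cover of $N$. Each of these sets maps equivariantly to $X$, so it carries a pullback of the form $\alpha$. There is an invariant partition of unity subordinate to the cover, made from functions of $b$. The corresponding combination of the pullbacks is the required form on $N$. Its existence shows that the action is locally free.

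Finally, let $\Pi = \pi_1(Y_0) \times \cdots \times \pi_1(Y_k)$. Since $W_i$ is simply connected, each boundary inclusion of $N_i$ induces the quotient map $\Pi \rightarrow \Pi/\pi_1(Y_i)$. Each neck is the product of an interval with $Y_0 \times \cdots \times Y_k$. By van Kampen's theorem and induction, the union of $N_0, \ldots, N_i$ and the necks between them has fundamental group
$$ \Pi / \big( \pi_1(Y_0) \times \cdots \times \pi_1(Y_i) \big). $$
For $i = k$, this group is trivial.
\end{Pf}

\section{Affine actions of simple groups}

In this section $G = \SL_n(\CC)$, with $n \geq 2$. Connections are torsion-free.

\begin{lemma}
\label{lemma.descent}
Let $\pi : \widehat{M} \rightarrow M$ be a principal $L$-bundle on which $G$ acts by bundle automorphisms. Suppose that $G \times L$ preserves an affine connection $\widehat{\nabla}$ on $\widehat{M}$ and a distribution complementary to the fibers. Then $G$ preserves an affine connection on $M$.
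\end{lemma}

\begin{Pf}
Let $\hat{v}$ and $\hat{w}$ be the horizontal lifts of vector fields $v$ and $w$ on $M$. The field $\widehat{\nabla}_{\hat{v}} \hat{w}$ is $L$-invariant, so we may set $\nabla_v w = \pi_* \widehat{\nabla}_{\hat{v}} \hat{w}$. This is a $G$-invariant connection, and it is torsion-free because $\pi_*[\hat{v},\hat{w}] = [v,w]$.
\end{Pf}

\subsection{Locally free actions}

\begin{theorem}
\label{thm.locfree}
The group $\SL_n(\CC)$ acts locally freely on a closed, simply connected manifold, preserving a $C^\infty$ affine connection.
\end{theorem}

\begin{Pf}
Take $\liea$ real, so that $G = \SU(n) \cdot S$, and let $N$ and $\alpha$ be as in theorem \ref{thm.solvable}. Let $M$ be the quotient of $G \times N$ by the action $s \cdot (g,x) = (gs^{-1},sx)$. It is diffeomorphic to $\SU(n) \times N$, so it is closed and simply connected. Stabilizers for the left $G$-action are conjugates of stabilizers for the $S$-action on $N$, and hence are discrete.

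The product of the canonical bi-invariant connection of $G$ with the Levi-Civita connection of $N$ is invariant by $G \times S$. So is the distribution $TG \oplus \ker \alpha$, which is complementary to the $S$-orbits. Lemma \ref{lemma.descent} applies.
\end{Pf}

\subsection{Actions with an invariant measure}

The manifold just constructed maps equivariantly onto $G/S$, so it has no $G$-invariant probability measure. To obtain one, we use a different construction. We embed $G/\Lambda$ in a flat affine manifold with a proper invariant function. Away from one level set of this function, the fundamental group of $G/\Lambda$ is carried by a factor on which $G$ acts trivially.

\begin{theorem}
\label{thm.orbit}
Let $\Lambda$ be a cocompact lattice in $G = \SL_n(\CC)$. There is an action of $G$ on a closed, simply connected manifold that preserves a $C^\infty$ affine connection and has an orbit isomorphic to $G/\Lambda$.
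\end{theorem}

\begin{Pf}
Consider the open set
$$ \Omega = \{ (A,B) \in \Mat_n(\CC) \times \Mat_n(\CC) \ : \ \ker A \cap \ker B = 0, \ B \neq 0 \}. $$
It carries three commuting linear actions, for $g,h \in G$ and $t \in \RR$:
$$ g \cdot (A,B) = (A,gB), \qquad (A,B) \cdot h = (Ah,Bh), \qquad t \cdot (A,B) = (A,e^tB). $$
All three preserve $c = \det A$. The first will give the action in the theorem.

We claim that the last two define a free and proper action of $G \times \RR$, and that $c$ is a proper map from the quotient to $\CC$. View $(A,B)$ as a $2n \times n$ matrix of rank $n$. The exterior product of its columns makes the space of such matrices a principal $G$-bundle over the cone of nonzero decomposable vectors in $\wedge^n \CC^{2n}$. Write such a vector as $(z_0, \ldots, z_n)$, where $z_i$ has degree $i$ in $B$. Then $z_0 = c$, and $B \neq 0$ exactly when $(z_1, \ldots, z_n) \neq 0$. The element $t$ multiplies $z_i$ by $(e^t)^i$. So each $\RR$-orbit meets the hypersurface $\sum_{i \geq 1} |z_i|^2 = 1$ exactly once, transversely. The function $z_0$ is proper on the set of decomposable vectors in this hypersurface, which proves the claim.

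It follows that
$$ M_0 = \Omega / (\Lambda \times \ZZ) $$
is a manifold with a flat connection $\nabla^0$, and that $c : M_0 \rightarrow \CC$ is proper. Both $\nabla^0$ and $c$ are invariant by $G \times T$, where $T = \RR/\ZZ$. The image of $(0,\mathrm{Id})$ has stabilizer $\Lambda$ in $G$.

Where $c \neq 0$, use the coordinates $(A,BA^{-1})$. They identify this part of $M_0$ with
$$ \GL_n(\CC)/\Lambda \ \times \ \mathcal{H}, \qquad \mathcal{H} = (\Mat_n(\CC) \setminus \{0\})/e^{\ZZ}. $$
Here $G \times T$ acts only on the Hopf manifold $\mathcal{H}$, and it preserves the flat connection of $\mathcal{H}$.

The part of $\GL_n(\CC)/\Lambda$ where $|c| \leq 1$ is $(0,1] \times S^1 \times G/\Lambda$. Its boundary $S^1 \times G/\Lambda$ also bounds the product of a disk with the parallelizable manifold $G/\Lambda$. By surgery, it bounds a compact, simply connected manifold $W$. Attach $W$ along this boundary, and call the resulting open, simply connected manifold $W^+$. Now glue
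$$ \{ |c| < 1 \} \subset M_0 \qquad \mbox{to} \qquad W^+ \times \mathcal{H} $$
along their common open subset $\{0 < |c| < 1\}$. Since $c$ is proper, the result is a closed $(G \times T)$-manifold $M_1$.

Let $\nabla^1$ be the product of any connection on $W^+$ with the flat connection on $\mathcal{H}$. Let $\chi$ be a smooth function of $|c|$, equal to $1$ for $|c| \leq 1/3$ and to $0$ for $|c| \geq 2/3$, and extend it by zero to $M_1$. Since $\chi$ is invariant,
$$ \chi \nabla^0 + (1 - \chi) \nabla^1 $$
is a $(G \times T)$-invariant connection on $M_1$.

The complement of $W^+ \times \mathcal{H}$ in $M_1$ is the complex hypersurface $\{c = 0\}$, which has real codimension $2$. So $M_1$ is connected, and $\pi_1(M_1)$ is a quotient of $\pi_1(W^+ \times \mathcal{H}) \cong \ZZ$. It is therefore generated by a $T$-orbit.

Let $T$ act on $S^3$ by the Hopf action, and set
$$ M = (M_1 \times S^3)/T. $$
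The homotopy sequence of this circle bundle shows that $M$ is simply connected. Apply lemma \ref{lemma.descent}, using the round connection on $S^3$ and the sum of $TM_1$ with the horizontal distribution of the Hopf fibration. This gives a $G$-invariant connection on $M$. Finally, $M$ fibers over $S^2$ with $G$-invariant fibers isomorphic to $M_1$, so it contains the orbit $G/\Lambda$.
\end{Pf}

\section{Centralizer and representation theorems in smooth case}

\begin{corollary}
\label{cor.failure}
Statements (C) and (R) of the introduction are false for compact $C^\infty$ Cartan geometries of algebraic type. Both fail in each of the following situations.
\begin{enumerate}
\item The geometry is a pseudo-Riemannian metric, $\mu$ is its normalized volume, and the group is the solvable Iwasawa subgroup of $\SL_n(\CC)$, or the identity component of the affine group of the line.
\item The geometry is a torsion-free affine connection, and the group is any given connected, noncompact, simple linear Lie group.
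\end{enumerate}
\end{corollary}

\begin{Pf}
For (1), take the manifold of theorem \ref{thm.solvable}. For (2), embed the group in some $\SL_n(\CC)$ and choose a cocompact lattice $\Lambda$, which exists by \cite{borel}. Take the manifold of theorem \ref{thm.orbit}, and let $\mu$ be the Haar measure on the orbit $\SL_n(\CC)/\Lambda$.

In each case the group is discompact, preserves $\mu$, and acts locally freely on the support of $\mu$. Its adjoint group is infinite, while the manifold $M$ is simply connected. So (R) fails.

In each case the Lie algebra contains elements $\zeta$ and $\xi \neq 0$ with $[\zeta,\xi] = \xi$. Let $x$ be in the support of $\mu$, and put $x_t = \exp(t\zeta) x$. Suppose that $v$ is a vector field on $M$ commuting with the group, with $v(x) = \xi_M(x)$. Then
$$ v(x_t) = e^t \xi_M(x_t) $$
for all $t$. The left side is bounded, while $\xi_M$ is bounded away from zero on the compact support of $\mu$. This is a contradiction. As $M$ is its own universal cover, (C) fails at every point of the support.
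\end{Pf}

In particular, none of the actions in corollary \ref{cor.failure} preserves an analytic Cartan geometry of algebraic type, for any analytic structure on the manifold. The same holds for the action of theorem \ref{thm.locfree}, because the solvable Iwasawa subgroup is discompact and, being amenable, preserves a probability measure.

\begin{corollary}
There is a closed, simply connected $C^\infty$ pseudo-Riemannian manifold with an isometric flow of positive entropy for the volume.
\end{corollary}

\begin{Pf}
In case (1) above, the flow of $\zeta$ preserves volume, and $\xi_M$ has Lyapunov exponent $1$ at every point. Pesin's formula \cite{pesin} gives the conclusion.
\end{Pf}

\begin{question}
\label{question}
Can a noncompact simple Lie group act nontrivially on a closed, simply connected manifold preserving both a $C^\infty$ connection and a volume form?
\end{question}

Neither construction of this article answers the question. A simple group has no family of endomorphisms as in lemma \ref{lemma.family}, and the Hopf manifold in theorem \ref{thm.orbit} has no invariant probability measure. The examples do show that a negative answer would have to use both simplicity and the volume. In the analytic case, neither is needed.

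\end{document}
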